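\documentclass[preprint,3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\journal{}

\begin{document}
\begin{frontmatter}

\title{A short proof of Aghajani's a priori estimates for semistable solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ be a positive semistable solution of $-Lu=f(u)$ with zero boundary values, where $L$ is uniformly elliptic with measurable coefficients and $f$ is positive, nondecreasing, convex and superlinear. Aghajani proved that, for $0\le\beta<1$, the function
$$f(u)\int_0^u f(t)f''(t)\,e^{2\beta\int_0^t\sqrt{f''/f}}\,dt$$
is bounded in $L^1$ independently of $u$. We give a short proof with an explicit constant. Semistability yields a one-dimensional Hardy inequality, and the triangle inequality then shows that the exponential weight costs at most a factor $(1-\beta)^{-2}$. The unweighted estimate takes one more test function. We also replace by a single test function the bootstrap that turns such estimates into $L^r$ bounds.
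\end{abstract}

\begin{keyword}
Semistable solutions; A priori estimates; Hardy inequality.\\
\textbf{MSC(2020)}. 35B45; 35B35; 35J61
\end{keyword}
\end{frontmatter}

\section{Introduction}

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a smooth bounded domain. We are concerned with the Dirichlet problem
\begin{equation}\label{P}
\left\{\begin{array}{ll} Lu+f(u)=0 & \text{in }\Omega,\\ u=0 & \text{on }\partial\Omega.\end{array}\right.
\end{equation}
Here $Lu=\partial_i(a^{ij}(x)u_j)$, the coefficients $a^{ij}=a^{ji}$ are measurable, and $c_0|\xi|^2\le a^{ij}\xi_i\xi_j\le C_0|\xi|^2$ with $c_0>0$. A solution is a function $u\in H^1_0(\Omega)$ with $f(u)\in L^1(\Omega)$ that satisfies the equation against test functions in $H^1_0(\Omega)\cap L^\infty(\Omega)$. It is \emph{semistable} if
\begin{equation}\label{stab}
\int_\Omega f'(u)\eta^2\,dx\le\int_\Omega a^{ij}\eta_i\eta_j\,dx\qquad\text{for all }\eta\in H^1_0(\Omega).
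\end{equation}
The nonlinearity $f\in C^2([0,\infty))$ satisfies
\begin{equation}\label{F}
f(0)>0,\qquad f'\ge0,\qquad \lim_{t\to\infty}\frac{f(t)}{t}=\infty .
\end{equation}
Throughout, $C$ denotes constants that do not depend on $u$.

A priori bounds for semistable solutions go back to Crandall and Rabinowitz \cite{CR}. For convex $f$, Nedev \cite{N} obtained an $L^\infty$ bound when $n\le3$. For $L=\Delta$, dimension $4$ was reached by Cabr\'e \cite{C} and Villegas \cite{V}, and the optimal range $n\le9$ by Cabr\'e, Figalli, Ros-Oton and Serra \cite{CFRS}. For measurable coefficients, Cabr\'e, Sanch\'on and Spruck \cite{CSS} went beyond Nedev's range under growth conditions on $f'$. Aghajani \cite{A} recovered and improved their bounds, among others, from one estimate on the function
\begin{equation}\label{H}
H_\beta(t):=f(t)\int_0^t f(s)f''(s)\,e^{2\beta\Phi(s)}\,ds,\qquad\text{where}\quad \Phi(t):=\int_0^tq(s)\,ds,\quad q:=\sqrt{f''/f}.
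\end{equation}
His main theorem \cite[Theorem 1.1]{A} says that $\|H_\beta(u)\|_{L^1(\Omega)}\le C$ for every $0\le\beta<1$. Our purpose is to give a simpler proof of it, in the following quantitative form.

\begin{thm}\label{main}
Let $f$ be convex and satisfy \eqref{F}. Put $A:=\int_0^1(f^2+ff'')\,dt$, and fix $T>0$ with $f(0)\big(f'(T)-f'(0)\big)\ge2A$. Then every positive semistable solution $u$ of \eqref{P} satisfies, for all $0\le\beta<1$,
\begin{equation}\label{est}
\int_\Omega H_\beta(u)\,dx\ \le\ \frac1{(1-\beta)^2}\int_\Omega H_0(u)\,dx\ \le\ \frac{2Af(T)}{(1-\beta)^2}\,|\Omega| .
\end{equation}
\end{thm}

Such a $T$ exists because $f'(t)\ge\tilde f(t)/t\to\infty$, where $\tilde f:=f-f(0)$. The proof in \cite{A} inserts rapidly growing functions of $u$ into \eqref{stab}, and so tacitly takes $u$ bounded. We also work with bounded solutions, and remove this restriction in Remark \ref{unb}.

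The companion result \cite[Theorem 1.2]{A} converts integral estimates into regularity. We prove it as follows, with the limiting exponents now included.

\begin{thm}\label{second}
Let $f$ satisfy \eqref{F} and let $u\ge0$ solve \eqref{P}. Suppose that $\|u\|_{L^1}\le C$ and $\|\tilde f(u)^\alpha/u^\sigma\|_{L^1}\le C$, where $\alpha\ge1$ and $0\le\sigma\le\alpha$.
\begin{itemize}
\item[(i)] If $n<2\alpha$, then $\|u\|_{L^\infty}\le C$.
\item[(ii)] If $n>2\alpha$ and $\frac{n-2}{n}\sigma<\alpha-1$, then $\|u\|_{L^{p_1}}+\|f(u)\|_{L^{p_2}}+\|u\|_{W_0^{1,\min\{2,p_3\}}}\le C$, where
$$p_1=\frac{(\alpha-\sigma)n}{n-2\alpha},\qquad p_2=\frac{(\alpha-\sigma)n}{n-2\sigma},\qquad p_3=\frac{(\alpha-\sigma)n}{n-\alpha-\sigma}.$$
In particular, $\|u\|_{H^1_0}\le C$ when $(2+\sigma-\alpha)n\le2(\alpha+\sigma)$. If $a^{ij}\in C(\overline\Omega)$, then also $\|u\|_{W_0^{1,p_3}}\le C$.
\end{itemize}
\end{thm}

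In \cite{A} the $W^{1,r}$ bound is asserted for all $r<p_3$ and measurable coefficients. For $r>2$ it is deduced from a linear estimate that fails in this generality, by the examples of Meyers \cite{M}. We claim it in that range only for continuous coefficients. This has no bearing on Theorem \ref{main}.

For instance, $f(t)=e^t$ gives $(2+2\beta)H_\beta(t)=e^{(3+2\beta)t}-e^t$, and the two theorems yield the $L^\infty$ bound of \cite{CR} for $n\le9$. For general convex $f$ we have $H_0\ge f(0)f\,(f'-f'(0))$. We may therefore take $\alpha=2$ and $\sigma=1$, which gives Nedev's bound for $n\le3$.

Let us compare the proofs of Theorem \ref{main}. The argument in \cite{A}, itself not long, handles the weight by asymptotics. It glues $fe^{\beta\Phi}$, beyond some level, to a $C^1$ function vanishing at the origin, obtaining a test function $g$. It then shows that $g^2f'-f\int_0^tg'^2$ eventually dominates a multiple of $H_\beta$, and concludes with a lemma that splits $\Omega$ according to the size of $u$. The same scheme is used in \cite{A2}. Here there is no gluing and no asymptotic comparison involving the weight. The function $f\,(e^{\beta\Phi}-1)$ is admissible as it stands, and the first inequality in \eqref{est} is one application of the triangle inequality. The growth of $f$ is needed only for $\beta=0$.

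That first inequality is the new point: it shows that the whole family of estimates follows from the case $\beta=0$. The other ingredients are known. Testing with functions of $u$ goes back to \cite{CR}. The product-rule identity \eqref{id} is the one used in \cite{A}, and it appears earlier, together with the function $fe^{\Phi}$, in Dupaigne and Farina \cite[Section 3]{DF}. The case $\beta=0$ is essentially Nedev's estimate in the form of \cite[Lemma 2.3]{CSS}; we reprove it. Deriving exponential bounds from a Hardy or Poincar\'e inequality is a classical idea, see Agmon \cite{Ag} and Gromov and Milman \cite{GM}. For Theorem \ref{second}(ii) we replace the iteration of \cite{N,A} by the power test function that Boccardo and Orsina \cite{BO} used for sublinear equations. Part (i) is proved as in \cite{CSS,A}.

\section{Preliminary estimates}

We first record two linear estimates, which are used only for Theorem \ref{second}. The first is due to Serrin \cite{S}; see \cite[Proposition 2.1(i)]{CSS} for this form. The second is the $W^{1,r}$ estimate of \cite{AQ} combined with the embedding $L^p\subset W^{-1,r}$.

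\begin{prop}\label{lin}
Let $u\in H^1_0(\Omega)$ be a weak solution of $Lu+cu=b$, with $b,c\in L^p(\Omega)$.
\begin{itemize}
\item[(i)] If $p>n/2$, then $\|u\|_{L^\infty}\le C(\|u\|_{L^1}+\|b\|_{L^p})$, where $C$ depends only on $\Omega,p,c_0,C_0$ and a bound for $\|c\|_{L^p}$.
\item[(ii)] If $c=0$, $a^{ij}\in C(\overline\Omega)$, $1<p<n$ and $r=\frac{np}{n-p}\ge2$, then $\|u\|_{W^{1,r}_0}\le C\|b\|_{L^p}$.
\end{itemize}
\end{prop}

Below, piecewise $C^1$ functions are understood to be continuous. Let $u\ge0$ be a bounded solution, and let $G$ be nondecreasing and piecewise $C^1$ with $G(0)=0$. Testing \eqref{P} with $G(u)$ gives
\begin{equation}\label{test}
\int_\Omega G'(u)\,a^{ij}u_iu_j\,dx=\int_\Omega f(u)G(u)\,dx .
\end{equation}
If $G$ is globally Lipschitz, this also holds for unbounded $u$: test with $\min\{G(u),m\}$ and let $m\to\infty$.

For a function $h$ on $[0,\infty)$, define the weighted $L^2$ seminorm
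\begin{equation}\label{norm}
\|h\|^2:=\int_\Omega f(u)\int_0^{u}f(t)^2h(t)^2\,dt\,dx,\qquad\text{so that}\qquad \|qe^{\beta\Phi}\|^2=\int_\Omega H_\beta(u)\,dx .
\end{equation}
It is finite when $u$ is bounded and $h$ is locally bounded. In this notation, semistability gives a Hardy inequality.

\begin{lem}\label{hardy}
Let $f$ be positive and convex, and let $u$ be a bounded positive semistable solution of \eqref{P}. Then
$$\|q\phi\|\le\|\phi'\|\qquad\text{for every piecewise $C^1$ function $\phi$ with $\phi(0)=0$.}$$
\end{lem}

\begin{proof}
Put $g=f\phi$. By \eqref{stab} with $\eta=g(u)$, and by \eqref{test} with $G'=g'^2$,
\begin{equation}\label{g}
\int_\Omega f'(u)g(u)^2\,dx\le\int_\Omega f(u)\int_0^ug'^2\,dt\,dx .
\end{equation}
Now $f'g^2=f\cdot(ff'\phi^2)$, where $ff'\phi^2$ vanishes at $0$ and
\begin{equation}\label{id}
(ff'\phi^2)'=g'^2+f^2\big(q^2\phi^2-\phi'^2\big).
\end{equation}
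Hence the left side of \eqref{g} equals the right side plus $\|q\phi\|^2-\|\phi'\|^2$.
\end{proof}

\section{Proof of the main results}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Let $u$ be bounded. Take $\phi=e^{\beta\Phi}-1$ in Lemma \ref{hardy}. Since $\phi'=\beta qe^{\beta\Phi}$,
$$\|qe^{\beta\Phi}\|\le\|q\|+\|q\phi\|\le\|q\|+\beta\|qe^{\beta\Phi}\| .$$
By \eqref{norm}, this is the first inequality in \eqref{est}.

Next take $\phi=\min\{t,1\}$, whose derivative is the indicator function $\chi$ of $[0,1]$. Then
$$\int_\Omega H_0(u)\,dx=\|q\|^2\le\|q\chi\|^2+\|q\phi\|^2\le\|q\chi\|^2+\|\chi\|^2\le A\int_\Omega f(u)\,dx .$$
For $t\ge T$ we have $H_0(t)\ge f(t)f(0)\big(f'(T)-f'(0)\big)\ge2Af(t)$. Thus $Af(u)\le\frac12H_0(u)+Af(T)$ in $\Omega$, and the second inequality in \eqref{est} follows.
\end{proof}

\begin{rem}\label{unb}
For an unbounded solution, the same proof works after a truncation at a level $k\ge T$. Let $F=f$ on $[0,k]$, and continue $F$ by its tangent line beyond $k$. Replace $\phi(t)$ by $\phi(\min\{t,k\})$ and put $g=F\phi$. Then $g$ and $\int_0^tg'^2$ are globally Lipschitz, so \eqref{g} holds and its right side is finite. The function $f'F-fF'$ vanishes on $[0,k]$ and has derivative $f''F\ge0$ beyond $k$. Therefore
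$$f'g^2\ge f\cdot(FF'\phi^2),\qquad (FF'\phi^2)'=g'^2+f^2(q^2\phi^2-\phi'^2)\chi_{[0,k]} .$$
This proves Lemma \ref{hardy} with the inner integral in \eqref{norm} stopped at $\min\{u,k\}$. These truncated seminorms are finite because $f(u)\in L^1(\Omega)$. The proof above then gives \eqref{est} with the integral defining $H_\beta(t)$ stopped at $\min\{t,k\}$. Monotone convergence as $k\to\infty$ gives \eqref{est} itself.
\end{rem}

\begin{rem}
The lemma also gives the exact rate as $\beta\to1$. Expanding the square in $\|q(e^{\beta\Phi}-1)\|^2\le\beta^2\|qe^{\beta\Phi}\|^2$, and applying \eqref{est} to $\beta/2$, we find
$$(1-\beta^2)\int_\Omega H_\beta(u)\,dx\le2\int_\Omega H_{\beta/2}(u)\,dx-\int_\Omega H_0(u)\,dx\le7\int_\Omega H_0(u)\,dx .$$
Now let $L=\Delta$ and $f(t)=16e^t$ in the unit ball of $\mathbb R^{10}$. The solution $u=-2\log|x|$ is semistable by the classical Hardy inequality. For this solution, $\int_\Omega H_\beta(u)\,dx$ is comparable to $\int_\Omega|x|^{-6-4\beta}dx$, and hence to $(1-\beta)^{-1}$. In particular, $\beta=1$ cannot be allowed.
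\end{rem}

\begin{proof}[\bf Proof of Theorem \ref{second}]
Put $\theta=\sigma/\alpha$, $v=1+u$ and $W=f(u)/v^\theta$. The hypothesis gives $\|W\|_{L^\alpha}\le C$.

(i) We have $Lu+cu=-c$ with $0\le c:=f(u)/v\le W$, so Proposition \ref{lin}(i) applies with $p=\alpha$.

(ii) Here $\alpha>1$ and $n\ge3$. Define $s$ by $s+1=\frac{n-2}{n}p_1$. Then
$$s=\frac{n(\alpha-1)-(n-2)\sigma}{n-2\alpha}>0,\qquad s+\theta=\frac{\alpha-1}{\alpha}\,p_1 .$$
In particular $p_1>0$, so $\theta<1$. For $k>1$, let $v_k=\min\{v,k\}$ if $s>1$, and $v_k=v$ otherwise. Set
$$z=v\,v_k^{(s-1)/2},\qquad G=\frac{z^2}{v}-1 .$$
As functions of $u$, both $z-1$ and $G$ are nondecreasing, globally Lipschitz and zero at the origin, and $z'^2\le\frac{(s+1)^2}{4s}G'$. Since $z\le v^{(s+1)/2}$, we have
$$f(u)G\le Wv^{\theta-1}z^2\le Wz^\gamma,\qquad \gamma:=\frac{2(s+\theta)}{s+1}<2 .$$
Moreover, $\frac{\alpha}{\alpha-1}\gamma=2^*:=\frac{2n}{n-2}$. Sobolev's inequality, \eqref{test} and H\"older's inequality give
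$$\|z\|_{L^{2^*}}^2\le C+C\int_\Omega|\nabla z|^2dx\le C+C\int_\Omega Wz^\gamma dx\le C+C\|z\|_{L^{2^*}}^\gamma .$$
As $\gamma<2$ and $z\in H^1(\Omega)$, all these quantities are bounded independently of $u$ and $k$. Letting $k\to\infty$, we obtain
\begin{equation}\label{last}
\int_\Omega v^{p_1}dx+\int_\Omega v^{s-1}|\nabla u|^2dx\le C .
\end{equation}
The remaining bounds follow from the relations
$$\frac1{p_2}=\frac1\alpha+\frac\theta{p_1},\qquad \frac1{p_3}=\frac12+\frac{1-s}{2p_1}=\frac1{p_2}-\frac1n .$$
H\"older's inequality bounds $f(u)=Wv^\theta$ in $L^{p_2}$. If $s<1$, it also bounds $|\nabla u|=\big(v^{(s-1)/2}|\nabla u|\big)v^{(1-s)/2}$ in $L^{p_3}$. If $s\ge1$, that is, $p_3\ge2$, then \eqref{last} bounds $u$ in $H^1_0(\Omega)$. In this case, for continuous coefficients, Proposition \ref{lin}(ii) with $p=p_2$ bounds $u$ in $W^{1,p_3}_0(\Omega)$.
\end{proof}

\begin{thebibliography}{99}
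\bibitem{A} A. Aghajani, New a priori estimates for semistable solutions of semilinear elliptic equations, arXiv:1508.04723 (2015).
\bibitem{A2} A. Aghajani, Regularity of extremal solutions of semilinear elliptic problems with non-convex nonlinearities on general domains, arXiv:1508.06450 (2015).
\bibitem{Ag} S. Agmon, Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations, Princeton University Press, 1982.
\bibitem{AQ} P. Auscher, M. Qafsaoui, Observations on $W^{1,p}$ estimates for divergence elliptic equations with VMO coefficients, Boll. Unione Mat. Ital. Sez. B (8) 5 (2002), 487--509.
\bibitem{BO} L. Boccardo, L. Orsina, Sublinear equations in $L^s$, Houston J. Math. 20 (1994), 99--114.
\bibitem{C} X. Cabr\'e, Regularity of minimizers of semilinear elliptic problems up to dimension 4, Comm. Pure Appl. Math. 63 (2010), 1362--1380.
\bibitem{CFRS} X. Cabr\'e, A. Figalli, X. Ros-Oton, J. Serra, Stable solutions to semilinear elliptic equations are smooth up to dimension 9, Acta Math. 224 (2020), 187--252.
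\bibitem{CSS} X. Cabr\'e, M. Sanch\'on, J. Spruck, A priori estimates for semistable solutions of semilinear elliptic equations, Discrete Contin. Dyn. Syst. 36 (2016), 601--609; arXiv:1407.0243.
\bibitem{CR} M. G. Crandall, P. H. Rabinowitz, Some continuation and variational methods for positive solutions of nonlinear elliptic eigenvalue problems, Arch. Rational Mech. Anal. 58 (1975), 207--218.
\bibitem{DF} L. Dupaigne, A. Farina, Stable solutions of $-\Delta u=f(u)$ in $\mathbb R^N$, J. Eur. Math. Soc. 12 (2010), 855--882; arXiv:0806.0492.
\bibitem{GM} M. Gromov, V. D. Milman, A topological application of the isoperimetric inequality, Amer. J. Math. 105 (1983), 843--854.
\bibitem{M} N. G. Meyers, An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations, Ann. Scuola Norm. Sup. Pisa (3) 17 (1963), 189--206.
\bibitem{N} G. Nedev, Regularity of the extremal solution of semilinear elliptic equations, C. R. Acad. Sci. Paris S\'er. I Math. 330 (2000), 997--1002.
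\bibitem{S} J. Serrin, Local behavior of solutions of quasi-linear equations, Acta Math. 111 (1964), 247--302.
\bibitem{V} S. Villegas, Boundedness of extremal solutions in dimension 4, Adv. Math. 235 (2013), 126--133.
\end{thebibliography}

\end{document}
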